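\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\AP}{\mathsf{At}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\SCmin}{\mathbf{SC}_{\min}}
\newcommand{\SCmax}{\mathbf{SC}_{\max}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\alive}[1]{\mathsf{alive}(#1)}
\newcommand{\dead}[1]{\mathsf{dead}(#1)}
\newcommand{\live}[1]{\mathrm{live}(#1)}
\newcommand{\ax}[1]{\textup{\textbf{#1}}}

\title{A Timestamped Canonical Model for the Epistemic Logic of Faulty Agents}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Modal and temporal logics}
\keywords{Epistemic logic, distributed knowledge, simplicial complexes, completeness}
\nolinenumbers
\hideLIPIcs

\begin{document}
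\maketitle

\begin{abstract}
Simplicial models interpret epistemic logic on complexes whose vertices are local states. When agents may crash, the worlds of such a model can have different dimensions.
Goubault, Kniazev, Ledent and Rajsbaum axiomatized distributed knowledge on these models, and on their minimal and maximal subclasses.
Their completeness proof builds a canonical pseudo-model, unravels it, takes a quotient, and converts the result into a complex.
We give a short proof of the same theorems, in which these four constructions are replaced by one definition.
A vertex consists of an agent, a maximal consistent set and a timestamp, and the distributed knowledge of a face is read from its newest vertex.
The argument is self-contained and covers the three logics at once.
\end{abstract}

\section{Introduction}

Epistemic logic describes what the agents of a system know about its state and about each other.
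In distributed computing, an important role is played by the \emph{distributed knowledge} operator $D_B\,\varphi$, which says that $\varphi$ follows from the combined local states of a group~$B$~\cite{FHV92}.
Simplicial models~\cite{GLR21} give this operator a geometric meaning.
Local states are vertices, worlds are simplexes, and $D_B$ ranges over the worlds that share a $B$-coloured face with the current one.

\subparagraph{When vertices are missing.}
A crashed agent has no local state, so it contributes no vertex to the world.
Goubault, Kniazev, Ledent and Rajsbaum~\cite{GKLR23}, extending~\cite{GLR22}, study this situation with \emph{generalized simplicial models}, where the worlds include the facets and possibly some smaller simplexes.
Their main theorem is that a proof system $\SC$ is complete for these models.
They also show that two extensions, $\SCmin$ and $\SCmax$, are complete for the models in which only the facets, respectively all the simplexes, are worlds.

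\subparagraph{From consistent sets to simplexes.}
To prove completeness, one has to turn each maximal consistent set of formulas into a simplex.
The obvious attempt takes as vertices the knowledge sets of the individual agents.
It fails, because two maximal consistent sets can agree on what each agent knows and disagree on what the group knows (\cref{ex:square}).
The proof in~\cite[Sections~4 and~5]{GKLR23} therefore passes through four structures.
A pseudo-model, with an independent relation for each group, is unravelled into a Kripke model of histories.
That model is quotiented to make it proper, and the quotient is converted into a complex.
Each of the three transformations comes with an induction showing that it preserves truth.

\subparagraph{Contributions.}
We write down the simplicial model directly.
A vertex is a triple $(a,\Theta,n)$ made of an agent, a maximal consistent set and a natural number, its \emph{timestamp}.
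Conflicts between vertices are settled by one rule:
\begin{quote}
\emph{The distributed knowledge of a face is the one recorded in its newest vertex.}
\end{quote}
The rule consults only the face, so two worlds that share a face agree on what it knows.
And to reach a new world across a face, it suffices to complete that face with newer vertices, which overrule the old ones wherever they occur.
These two observations are the two directions of \cref{lem:faces}, and the Truth Lemma follows at once.
The proof uses no pseudo-model, no histories, no quotient and no translation from Kripke models.
It has a single induction on formulas, and it occupies \cref{sec:mcs,sec:canonical,sec:proofs}.

\subparagraph{Relationship with the original proof.}
The models, the axioms and the completeness theorems are those of~\cite{GKLR23}; our contribution is the proof.
No result of that paper is assumed.
The elementary facts of \cref{prop:axioms,lem:mcs} are standard or appear there in some form, and we prove them again.
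The new part is \cref{def:realise} together with \cref{lem:faces}.
The completeness theorems of~\cite{GKLR23} for Kripke models now come last, as a corollary of the simplicial ones.

\subparagraph{Related work.}
The usual route to completeness for distributed knowledge transforms a canonical structure into a genuine Kripke model~\cite{FHV92,HM92,BS20}.
W\'ang and {\AA}gotnes~\cite{WA20} shorten it by defining a tree-like model of canonical paths in one step; see also~\cite{NT18}.
For symmetric and transitive relations, their truth lemma still analyses how two paths fork from a common prefix.
Another option is to replace unravelling by a copying construction~\cite{BD24,Bal25}.
These methods produce Kripke models, which for the present theorem would still have to be made proper and converted into complexes.

Canonical simplicial models have been built directly for individual knowledge, in a three-valued semantics~\cite{RDK23}.
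They have also been built for a group modality whose scope may mention only the members of the group~\cite{CR26}.
Our construction has the same aim, and handles the unrestricted operator $D_B$.

Letting the latest element of a tuple decide its properties is an old idea.
The closest precedent we know is the representation of quasi-models for the guarded fragment by Andr\'eka, van Benthem and N\'emeti~\cite{ABN98}, adapted to the logic of functional dependence by Baltag and van Benthem~\cite{BB21}.
There, objects carry paths of types, and the atomic facts about a tuple are read from the longest path occurring in it.
We keep only a type and a number, and admit every simplex that is coherent with the rule, so that no tree is needed.
The same principle defines the Rado graph~\cite{Rado64}, where the larger of two integers decides whether they are adjacent.
It is also the familiar timestamp rule for replicated data~\cite{Thomas79}.

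\subparagraph{Plan of the paper.}
\Cref{sec:background} recalls the models and their semantics, and \cref{sec:axioms} the proof systems.
\Cref{sec:completeness} constructs the canonical model, proves completeness, and derives the version for Kripke models.

\section{Background on simplicial models}
\label{sec:background}

Fix a finite non-empty set $A$ of agents and a countable non-empty set $\AP$ of atomic propositions.
A \emph{group} is a non-empty subset of~$A$.
The letters $B$ and $C$ always denote groups, and $B^c = A \setminus B$.

\begin{definition}[\cite{GKLR23}]
A \emph{(generalized) simplicial model} $\cC = \langle V,S,\chi,W,\ell\rangle$ has the following components.
\begin{itemize}
\item A set $V$ of \emph{vertices}, and a family $S$ of non-empty subsets of $V$, the \emph{simplexes}. The family $S$ contains the singletons and is closed under non-empty subsets. Its maximal members are the \emph{facets}.
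\item A \emph{colouring} $\chi : V \to A$ that is injective on each simplex.
\item A set $W \subseteq S$ of \emph{worlds} containing every facet, and a labelling $\ell : W \to \mathcal{P}(\AP)$.
\end{itemize}
The model is \emph{minimal} if every world is a facet, and \emph{maximal} if every simplex is a world.
\end{definition}

A \emph{face} of $w$ is a non-empty subset of $w$, possibly $w$ itself.
For $B \subseteq \chi(w)$, we write $w|_B$ for the unique face of $w$ whose set of colours is~$B$.

Formulas are given by $\varphi ::= p \mid \neg\varphi \mid \varphi\land\varphi \mid D_B\,\varphi$, with $p \in \AP$.
The other Boolean connectives and the constants $\true$ and $\false$ are abbreviations.
At a world $w$, the Boolean connectives are read classically, and
\[
\begin{array}{lcl}
\cC,w \models p & \text{iff} & p \in \ell(w),\\
\cC,w \models D_B\,\varphi & \text{iff} & \cC,w' \models \varphi \text{ for every } w' \in W \text{ with } B \subseteq \chi(w\cap w').
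\end{array}
\]
A formula is \emph{valid in $\cC$} if it holds at all worlds of~$\cC$.
Omitting braces around a single agent, we put
\[
\alive{B} := \neg D_B\,\false, \qquad\qquad
\dead{U} := \bigwedge_{a\in U} D_a\,\false \quad (U \subseteq A),
\]
where the empty conjunction is $\true$.
Thus $\alive{B}$ holds at $w$ iff $B \subseteq \chi(w)$, and $\dead{U}$ holds at $w$ iff $U \cap \chi(w) = \emptyset$.

\section{Axiomatization: $\SC$ and its extensions}
\label{sec:axioms}

By a \emph{logic} we mean a set $\Lambda$ of formulas that is closed under modus ponens and necessitation (if $\varphi \in \Lambda$ then $D_B\,\varphi \in \Lambda$), and contains the propositional tautologies and all instances of the following axioms.
\[
\begin{array}{ll}
\ax{K} & D_B(\varphi\Rightarrow\psi) \Rightarrow (D_B\,\varphi \Rightarrow D_B\,\psi)\\
\ax{B} & \varphi \Rightarrow D_B\neg D_B\neg\varphi\\
\ax{4} & D_B\,\varphi \Rightarrow D_BD_B\,\varphi\\
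\ax{Mono} & D_C\,\varphi \Rightarrow D_B\,\varphi \qquad (C \subseteq B)\\
\ax{Union} & \alive{B}\land\alive{C} \Rightarrow \alive{B\cup C}\\
\ax{NE} & \bigvee_{a\in A}\alive{a}\\
\ax{P} & \alive{B}\land\dead{B^c}\land\varphi \Rightarrow D_B(\dead{B^c}\Rightarrow\varphi)
\end{array}
\]
The least logic is $\SC$.
The logics $\SCmin$ and $\SCmax$ are the least ones containing, respectively,
\[
\begin{array}{lll}
\ax{Min} & \alive{B}\land\dead{B^c} \Rightarrow D_B\,\dead{B^c} & (B \subsetneq A),\\
\ax{Max} & \alive{B} \Rightarrow \neg D_B\neg\dead{B^c} & (B \subsetneq A).
\end{array}
\]
Every logic contains Axiom~\ax{5}, namely $\neg D_B\,\varphi \Rightarrow D_B\neg D_B\,\varphi$.
Indeed, \ax{B} leads from $\neg D_B\,\varphi$ to $D_B\neg D_BD_B\,\varphi$, and the contrapositive of \ax{4} can then be applied under the outer~$D_B$.

\begin{proposition}
\label{prop:axioms}
Every simplicial model validates $\SC$.
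It validates $\SCmin$ iff it is minimal, and $\SCmax$ iff it is maximal.
\end{proposition}
\begin{proof}
Both rules preserve validity in a model, so only the axioms matter.
The relation $B \subseteq \chi(w\cap w')$ is symmetric.
It is transitive because a world has at most one vertex of each colour, and it shrinks as $B$ grows.
This gives \ax{K}, \ax{B}, \ax{4} and \ax{Mono}.
Axioms \ax{Union} and \ax{NE} follow from the meaning of $\mathsf{alive}$, worlds being non-empty.

The premises of \ax{P} and \ax{Min} force $\chi(w) = B$.
In that case $D_B$ ranges over the worlds containing~$w$, and among these only $w$ satisfies $\dead{B^c}$.
Hence \ax{P} holds, while \ax{Min} says that no world strictly contains~$w$, that is, $w$ is a facet.
Worlds with $\chi(w)=A$ are facets in any case.

Finally, for $B \subseteq \chi(w)$, Axiom \ax{Max} says that some world contains $w|_B$ and has no further colour, that is, $w|_B \in W$.
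Every simplex other than a facet is of the form $w|_B$ with $w$ a facet and $B \subsetneq A$.
\end{proof}

\section{Completeness}
\label{sec:completeness}

Fix a logic $\Lambda$.
We write $\Sigma \vdash_\Lambda \varphi$ if $(\sigma_1\land\dots\land\sigma_k \Rightarrow \varphi) \in \Lambda$ for some $\sigma_1,\dots,\sigma_k \in \Sigma$, $k \geq 0$, and we call $\Sigma$ \emph{consistent} if $\Sigma \nvdash_\Lambda \false$.
The letters $\Gamma,\Delta,\Theta$ range over maximal consistent sets.
We use two textbook facts~\cite[Section~4.2]{BRV01}.
Every consistent set extends to a maximal one (Lindenbaum's Lemma).
A maximal consistent set includes $\Lambda$, and membership in it respects the Boolean connectives.

\subsection{Knowledge in a maximal consistent set}
\label{sec:mcs}

The knowledge of a group $B$ in $\Gamma$, and the set of agents alive in $\Gamma$, are
\[
\Gamma_B = \{\varphi \mid D_B\,\varphi\in\Gamma\},
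\qquad\qquad
\live{\Gamma} = \{a\in A \mid \false\notin\Gamma_a\}.
\]
By \ax{K} and necessitation, $\Gamma_B$ includes $\Lambda$ and is closed under modus ponens.
By \ax{NE}, the set $\live{\Gamma}$ is non-empty.
By \ax{Union}, $\alive{B} \in \Gamma$ whenever $B \subseteq \live{\Gamma}$.

\begin{lemma}
\label{lem:mcs}
For all $\Gamma$, $\Delta$, $B$ and $\varphi$:
\begin{description}
\item[(a)] $D_B\,\varphi\in\Gamma$ iff $\varphi$ belongs to every maximal consistent set that includes $\Gamma_B$.
\item[(b)] If $\Gamma_B\subseteq\Delta$, then $\Gamma_C=\Delta_C$ for all groups $C\subseteq B$, and $B\subseteq\live{\Gamma}\cap\live{\Delta}$.
\item[(c)] If $B\subseteq\live{\Gamma}$, then $\Gamma_B\subseteq\Gamma$.
\item[(d)] If $\Gamma_B\subseteq\Delta$ and $\live{\Gamma}=\live{\Delta}=B$, then $\Gamma=\Delta$.
\end{description}
\end{lemma}
\begin{proof}
(a) One direction is trivial.
If $\varphi\notin\Gamma_B$, then $\Gamma_B\cup\{\neg\varphi\}$ is consistent, and Lindenbaum's Lemma applies.

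(b) By \ax{Mono}, $\Gamma_C\subseteq\Gamma_B\subseteq\Delta$.
By \ax{4} and \ax{5}, whichever of $D_C\,\varphi$ and $\neg D_C\,\varphi$ lies in $\Gamma$ also lies in $\Gamma_C$, hence in~$\Delta$.
So $\Gamma_C=\Delta_C$.
In particular, for $a\in B$, the set $\Gamma_a=\Delta_a$ is included in $\Delta$ and so omits $\false$.

(c) Suppose $\varphi\in\Gamma_B$ and $\neg\varphi\in\Gamma$.
Then $\Gamma_B$ contains $D_B\,\varphi$ by \ax{4}, and $\neg D_B\,\varphi$ by \ax{B}.
So it contains $\false$, which contradicts $\alive{B}\in\Gamma$.

(d) Both sets contain $\alive{B}\land\dead{B^c}$.
If $\varphi\in\Gamma$, then \ax{P} puts $\dead{B^c}\Rightarrow\varphi$ in $\Gamma_B\subseteq\Delta$, so $\varphi\in\Delta$.
Thus $\Gamma\subseteq\Delta$, and equality follows by maximality.
\end{proof}

\subsection{The canonical simplicial model}
\label{sec:canonical}

A \emph{stamped vertex} is a triple $(a,\Theta,n)$ with $a\in A$, $\Theta$ maximal consistent, and $n\in\mathbb{N}$.
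Its colour is $\chi(a,\Theta,n) = a$ and its timestamp is~$n$.
In a finite non-empty set of stamped vertices, those with the largest timestamp are called \emph{newest}.

\begin{definition}
\label{def:realise}
A set $w$ of stamped vertices with distinct colours \emph{realises} $\Gamma$ if
\begin{description}
\item[(R1)] $\chi(w)=\live{\Gamma}$, and
\item[(R2)] $\Theta_{\chi(X)}=\Gamma_{\chi(X)}$ for every face $X$ of $w$ and every newest vertex $(a,\Theta,n)$ of $X$.
\end{description}
\end{definition}

Every $\Gamma$ is realised, for instance by $\{(a,\Gamma,0)\mid a\in\live{\Gamma}\}$.
The next lemma is the core of the proof.

\begin{lemma}
\label{lem:faces}
Let $w$ realise $\Gamma$.
Then $\Gamma_B\subseteq\Delta$ iff $\Delta$ is realised by some $w'$ with $B\subseteq\chi(w\cap w')$.
\end{lemma}
\begin{proof}
Given such a $w'$, let $(a,\Theta,n)$ be a newest vertex of the common face $w|_B$.
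Applying (R2) in $w$ and in $w'$ gives $\Gamma_B=\Theta_B=\Delta_B$.
Since $B \subseteq \chi(w') = \live{\Delta}$, we have $\Delta_B\subseteq\Delta$ by \cref{lem:mcs}(c).

Conversely, let $\Gamma_B\subseteq\Delta$.
By \cref{lem:mcs}(b), $B$ is included in both $\chi(w)$ and $\live{\Delta}$.
Choose $N$ larger than every timestamp in $w$, and put
\[
w' \;=\; w|_B \;\cup\; \{(a,\Delta,N)\mid a\in\live{\Delta}\setminus B\}.
\]
Then $B \subseteq \chi(w \cap w')$, and (R1) holds for $w'$ and~$\Delta$.
For (R2), let $X$ be a face of $w'$, with $C = \chi(X)$, and let $(a,\Theta,n)$ be a newest vertex of~$X$.
If $X$ contains one of the added vertices, then $n = N$ and $\Theta=\Delta$.
Otherwise $X\subseteq w|_B$, and $\Theta_C=\Gamma_C=\Delta_C$ by (R2) for $w$ and \cref{lem:mcs}(b).
\end{proof}

In particular, $w$ realises at most one set.
Indeed, if it realises $\Gamma$ and $\Delta$, then \cref{lem:faces} with $w'=w$ and $B=\chi(w)$ gives $\Gamma_B\subseteq\Delta$, so $\Gamma=\Delta$ by \cref{lem:mcs}(d).
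We write $\Gamma^w$ for the set realised by~$w$, when there is one.

\begin{definition}
\label{def:canonical}
The worlds of the \emph{canonical simplicial model} $\cC^\Lambda$ are the sets $w$ that realise some maximal consistent set.
Its simplexes and vertices are the faces and vertices of its worlds.
Its colouring is $\chi$, and its labelling is $\ell(w)=\Gamma^w\cap\AP$.
\end{definition}

This is a simplicial model: worlds are non-empty by (R1), and every facet is a world because every simplex is a face of one.

\begin{lemma}[Truth Lemma]
\label{lem:truth}
For every world $w$ and formula $\varphi$, we have $\cC^\Lambda,w\models\varphi$ iff $\varphi\in\Gamma^w$.
\end{lemma}
\begin{proof}
We use induction on the formula. Only the modal case needs an argument:
\begin{align*}
\cC^\Lambda,w\models D_B\,\varphi
&\iff \varphi\in\Gamma^{w'} \text{ for all worlds $w'$ with } B\subseteq\chi(w\cap w') && \text{(induction)}\\
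&\iff \varphi\in\Delta \text{ for all } \Delta\supseteq(\Gamma^w)_B && \text{(\cref{lem:faces})}\\
&\iff D_B\,\varphi\in\Gamma^w && \text{(\cref{lem:mcs}(a)).}\qedhere
\end{align*}
\end{proof}

\begin{example}
\label{ex:square}
To see what the timestamps do, take $A=\{a,b\}$ and $\Lambda = \SC$.
Consider the square on the left below. Its worlds are the four edges, and $p$ holds on the two horizontal ones.
By symmetry, the horizontal edges satisfy the same set $\Gamma$ of formulas, and the vertical edges the same set~$\Delta$.
\begin{center}
\begin{tikzpicture}[auto,font=\small,
  va/.style={draw,thick,circle,fill=cyan!60,inner sep=1pt,minimum size=12pt},
  vb/.style={draw,thick,circle,fill=magenta!50,inner sep=1pt,minimum size=12pt}]
\node[va] (a0) at (0,0) {$a$};
\node[vb] (b0) at (1.4,0) {$b$};
\node[va] (a1) at (1.4,1.4) {$a$};
\node[vb] (b1) at (0,1.4) {$b$};
\draw[thick] (a0) -- node[below] {$p$} (b0);
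\draw[thick] (b0) -- node[right] {$\neg p$} (a1);
\draw[thick] (a1) -- node[above] {$p$} (b1);
\draw[thick] (b1) -- node[left] {$\neg p$} (a0);
\node[vb,label=below:{$(b,\Gamma,0)$}] (u0) at (4,0.7) {$b$};
\node[va,label=below:{$(a,\Gamma,0)$}] (u1) at (6,0.7) {$a$};
\node[vb,label=below:{$(b,\Delta,1)$}] (u2) at (8,0.7) {$b$};
\node[va,label=below:{$(a,\Gamma,2)$}] (u3) at (10,0.7) {$a$};
\draw[thick] (u0) -- node[above] {$\Gamma$} (u1);
\draw[thick] (u1) -- node[above] {$\Delta$} (u2);
\draw[thick] (u2) -- node[above] {$\Gamma$} (u3);
\end{tikzpicture}
\end{center}
Each vertex lies on one edge of each kind, so $\Gamma_a=\Delta_a$ and $\Gamma_b=\Delta_b$.
Using these knowledge sets as vertices would turn $\Gamma$ and $\Delta$ into the same edge, although they disagree on $p$ and on $D_{\{a,b\}}\,p$.
On the right are three worlds of $\cC^\Lambda$, each marked with the set it realises.
The last two are coloured alike and carry the same maximal consistent sets at their vertices. They realise different sets because their timestamps come in opposite orders.
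\end{example}

\subsection{Proof of the completeness theorems}
\label{sec:proofs}

\begin{theorem}
\label{thm:main}
The logics $\SC$, $\SCmin$ and $\SCmax$ are sound and strongly complete for the classes of all, of minimal, and of maximal simplicial models, respectively.
That is, for each of these logics $\Lambda$, we have $\Sigma\vdash_\Lambda\varphi$ iff $\varphi$ holds at every world that satisfies $\Sigma$, in every model of the corresponding class.
In particular, $\varphi \in \Lambda$ iff $\varphi$ is valid in all models of that class.
\end{theorem}
\begin{proof}
Soundness is contained in \cref{prop:axioms}.
Every maximal consistent set includes $\Lambda$, so $\cC^\Lambda$ validates $\Lambda$ by \cref{lem:truth}.
By \cref{prop:axioms} again, $\cC^\Lambda$ belongs to the corresponding class.
If $\Sigma\nvdash_\Lambda\varphi$, extend $\Sigma\cup\{\neg\varphi\}$ to a maximal consistent set, and let $w$ realise it.
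By \cref{lem:truth}, $w$ satisfies $\Sigma$ and falsifies~$\varphi$.
\end{proof}

\begin{remark}
The same argument shows that every logic $\Lambda$ is strongly complete for the simplicial models that validate it.
For example, adding the axiom $\alive{A}$ to $\SC$ axiomatizes the models in which all agents are alive in all worlds.
\end{remark}

\subsection{Consequences for Kripke models}

A \emph{partial epistemic model}~\cite{GKLR23} is a Kripke model $\langle W,(\sim_a)_{a\in A},\ell\rangle$ whose relations are symmetric and transitive, with $D_B$ interpreted by $\bigcap_{a\in B}\sim_a$.
Put $\live{w}=\{a\mid w\sim_a w\}$, and write $w\sqsubseteq w'$ if $w\sim_a w'$ for all $a\in\live{w}$.
Such a model
\begin{itemize}
\item has \emph{no empty world} if $\live{w}\neq\emptyset$ for all $w$;
\item is \emph{proper} if $w\sqsubseteq w'$ and $\live{w}=\live{w'}$ imply $w=w'$;
\item is \emph{minimal} if $w\sqsubseteq w'$ never holds when $\live{w}\subsetneq\live{w'}$;
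\item is \emph{maximal} if for every $w'$ and every group $B\subsetneq\live{w'}$, some $w\sqsubseteq w'$ has $\live{w}=B$.
\end{itemize}

\begin{corollary}
The logic $\SC$ is strongly complete for proper partial epistemic models with no empty world.
The logics $\SCmin$ and $\SCmax$ are strongly complete for the minimal and for the maximal ones among them, respectively.
\end{corollary}
\begin{proof}
As in~\cite{GKLR23}, view the worlds of a simplicial model as a Kripke model, by declaring $w\sim_a w'$ iff $a\in\chi(w\cap w')$.
These relations are symmetric and transitive, and the two truth definitions coincide clause by clause.
Moreover $\live{w}=\chi(w)$, and $w\sqsubseteq w'$ means $w\subseteq w'$.
So the Kripke model is proper and has no empty world, and it is minimal or maximal whenever the simplicial model is.
Apply this to the countermodels given by \cref{thm:main}.
\end{proof}

\section{Conclusion}

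The difficulty in proving completeness for distributed knowledge is that a group may know more than is determined by the knowledge of its members.
In a simplicial model, this extra information has to be stored in the vertices.
A maximal consistent set and a timestamp per vertex are enough to store it.
They let a face keep its knowledge in every world that contains it, and they let it be completed in every way that the logic allows.

The construction needs arbitrarily large timestamps, so it does not by itself produce finite models.
A natural next step is to combine it with finite closure sets of formulas, in order to treat common knowledge, which is used in the applications of~\cite{GKLR23} to consensus.

\end{document}
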